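# Higher Order Form Factors of a Kicked Spin Chain at the Heisenberg Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical theory predicts that the higher order form factors of a chaotic quantum map split into pairs of two-level form factors. This was first obtained heuristically, for times much shorter than the Heisenberg time. We prove the corresponding Gaussian law on the Heisenberg scale, without smoothing in time, for a weakly disordered nearest-neighbour chain of $L$ spins $1/2$. At almost all times of order $2^L$, the normalized traces of the propagator become independent complex Gaussians. Their variance is explicit and tends to the CUE form factor as the scaled disorder grows. For a single typical chain, the form factor sampled over time is exponentially distributed.

## I. INTRODUCTION

The levels of a chaotic quantum system are expected to fluctuate like those of a random matrix [2]. For a quantum map $U$, their correlations of order $k$ are encoded in products of $k$ traces ${\rm Tr}\,U^t$. Berry [3] derived the two-level form factor at short times from periodic orbits. Shukla [1] extended the argument to every order. Treating the orbit actions as uncorrelated, she found that odd orders vanish and that even orders are sums over pairings, as for Gaussian traces. Her derivation requires $t\ll N$, where $N$ is the number of levels.

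Later work included correlated orbits [4] and, for graphs, supersymmetry [5]. These derivations reach all orders but are not rigorous. Local universality has been proved for sparse models with extensive randomness, such as random regular graphs [6]. It does not determine the law of a trace at $t\sim N$, because a trace involves the whole spectrum and does not self-average [7].

For spin chains, exact results hold at large local dimension [8] or at fixed time. In the self-dual kicked Ising chain, Bertini, Kos and Prosen [9] computed the form factor at fixed $t$ as $L\to\infty$. Higher moments were studied in the same limit in [10], and a ramp was proved for a static local Hamiltonian in [11]. To our knowledge, the law of the traces at the Heisenberg time has not been established in the literature for a locally interacting chain with fixed local dimension.

We determine this law for a kicked Ising chain near a Clifford point of maximal period. There the chain is a cat map over a finite field. Its matrix elements are exponential sums like those of Kurlberg and Rudnick [12], which Katz's theory [13] controls. The main new step is a cancellation between distant parts of the spectrum.

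Section II contains the random matrix results, the model and the theorem. Section III treats the second, fourth and general orders, and Section IV concludes. The three estimates on which the proof rests are proved in the appendices.

## II. PRELIMINARIES

We write $e(x)=e^{2\pi ix}$. Brackets $\langle\cdot\rangle$ denote ensemble averages, and $\mathbb E$ denotes uniform averages over finite sets.

### A. Random Matrix Results

Let $W$ be a GUE matrix with $\langle|W_{jk}|^2\rangle=1$ and indices $|j|,|k|\le R$. As $R\to\infty$, the spectrum of ${\rm diag}(j)+\lambda W$ converges in law to the determinantal process with kernel [14]

$$\mathcal K(x,y)=\sum_{\ell\in\mathbb Z}\int_{-1/2}^{1/2}e\big((s+\ell)x-sy\big)\,e^{-2\pi^2\lambda^2(\ell^2+2s\ell)}\,ds .\tag{2.1}$$

We call this the lattice ensemble.

Let $\phi_1,\phi_2$ be smooth and compactly supported in the same open interval between consecutive integers. Put $f_i(x)=\int\phi_i(\tau)e(-\tau x)d\tau$. The linear statistics $\sum f_i$ have mean zero and covariance

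$$\int f_1\bar f_2\,\mathcal K(x,x)\,dx-\iint f_1(x)\bar f_2(y)\,\mathcal K(x,y)\mathcal K(y,x)\,dx\,dy=\int\phi_1\bar\phi_2K_\lambda\,d\tau,\tag{2.2}$$

where

$$K_\lambda(\tau)=1-\sum_{\ell\in\mathbb Z}(1-|\tau-\ell|)_+\,e^{-4\pi^2\lambda^2\ell\tau}.\tag{2.3}$$

Indeed, the support condition retains only the terms $\ell,-\ell$ of the two kernels, with $\tau=\ell+s-s'$. This form factor is known [15]. It equals $\tau(1-e^{-4\pi^2\lambda^2\tau})$ for $0\le\tau\le1$. As $\lambda\to\infty$ it tends to the CUE form factor $\min(\tau,1)$.

### B. Quantum Map and Classical Map

One kick of the open self-dual Ising chain is

$$U(h)=\exp\Big(-\frac{i\pi}4\sum_{r=1}^LX_r\Big)\exp\Big(-\frac{i\pi}4\sum_{r=1}^{L-1}Z_rZ_{r+1}-i\sum_{r=1}^Lh_rZ_r\Big).$$

Put $q=2^L$ and $N=q-1$. For $h^*\in\{0,\pi/4\}^L$, the operator $U(h^*)$ is Clifford. It maps the Pauli string $X^xZ^z$, up to a phase, according to

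$$(x,z)\mapsto(x+z+Jx,\;z+Jx),\qquad x,z\in\mathbb F_2^L .\tag{2.4}$$

Here $J$ is tridiagonal with off-diagonal entries 1. The entry $J_{rr}$ is $4h_r^*/\pi$ plus the number of neighbours of $r$, modulo 2.

Call $h^*$ *admissible* if two conditions hold:

1. The characteristic polynomial of $J$ is the minimal polynomial of $\kappa=g+g^{-1}$, for a generator $g$ of $\mathbb F_q^*$.
2. Each value 0, 1 occurs at least $L/10$ times on the diagonal of $J^{-1}$.

**Lemma.** Admissible fields exist for all large $L$.

*Proof.* If $\kappa$ lay in a proper subfield, the order of $g$ would divide $2^{L/2}+1$. So $\kappa$ has degree $L$. Every irreducible binary polynomial of degree $L$ is the characteristic polynomial of some $J$ [16]. Hence at least $\varphi(N)/2L\gg 2^L/(L\log L)$ patterns satisfy condition 1, where $\varphi$ is Euler's function.

Let $y$ be the diagonal of $J^{-1}$. Then $x\cdot J^{-1}x=y\cdot x$ for all $x$. Taking $x$ to be a column of $J$ gives
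$$y_{r-1}+J_{rr}y_r+y_{r+1}=J_{rr},\qquad y_0=y_{L+1}=0 .$$
Two adjacent ones in $y$ would propagate to $y_0$, so $y$ has at least $(L-1)/2$ zeros. Moreover, $y$ determines $J_{rr}$ wherever $y_r=0$. The patterns with fewer than $L/10$ ones therefore number at most $\sum_{n<L/10}\binom Ln2^n\le2^{0.6L}$. ∎

### C. Statement of the Result

Fix an admissible $h^*$ for each $L$. Divide the sites into two classes according to the value of $(J^{-1})_{rr}$. Put $v_r^2=1/(2L')$, where $L'$ is the size of the class of $r$. Then $\sum v_r^2=1$ and $v_r^2\le5/L$.

Let $p=p_L\le L$ be a power of two that tends to infinity, arbitrarily slowly. One period consists of $p$ kicks:

$$U=U(h^{(p)})\cdots U(h^{(1)}),\qquad h^{(l)}_r=h_r^*+\frac{2\pi\lambda\,v_r}{\sqrt{pq}}\,\gamma_{rl}.\tag{2.5}$$

The $\gamma_{rl}$ are independent standard real Gaussians, drawn once and repeated in every period. The use of several kicks breaks time-reversal symmetry.

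**Theorem.** Fix $\lambda>0$ and $\tau_{\max}>0$. In $[1,\tau_{\max}N]$ there are a set of $o(N)$ exceptional times and a set of $o(N^2)$ exceptional pairs of times with the following property. Let $k$ be fixed, let $t_1,\dots,t_k$ avoid both sets, and let $t_i/N\to\tau_i$. Then, as $L\to\infty$,

$$N^{-1/2}\big({\rm Tr}\,U^{t_1},\dots,{\rm Tr}\,U^{t_k}\big)$$

converges in law, and with its second moments, to a vector of independent circular complex Gaussians of variances $K_\lambda(\tau_i)$.

**Corollary.**

(a) Let each of $s_1,\dots,s_n$ be one of $\pm t_1,\dots,\pm t_k$. After an event of vanishing probability is discarded,

$$N^{-n/2}\Big\langle\prod_{a=1}^n{\rm Tr}\,U^{s_a}\Big\rangle=\sum_{\rm pairings}\ \prod_{\{a,b\}}\delta_{s_a+s_b,0}\,K_\lambda(|s_a|/N)+o(1).\tag{2.6}$$

(b) For a single chain, the empirical law of $|{\rm Tr}\,U^t|^2/\big(NK_\lambda(t/N)\big)$ over $1\le t\le\tau_{\max}N$ converges, in probability over the disorder, to the exponential law of mean one.

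(c) If $\lambda=\lambda_L\to\infty$ slowly enough, all these statements hold with $\min(\tau,1)$ in place of $K_\lambda(\tau)$.

Equation (2.6) is the pairing formula of [1], now at times below, near and beyond $N$.

### D. Matrix Elements

Identify $\mathbb F_2^L$ with $\mathbb F_q$ so that $J$ is multiplication by $\kappa$. Since $J$ is symmetric and every field element is a square, we can also arrange that $x\cdot z={\rm tr}(xz)$, where tr is the field trace. Put $\psi(x)=(-1)^{{\rm tr}\,x}$. The coordinates

$$a=\frac{z+(1+g)x}{\sqrt\kappa},\qquad b=\frac{z+(1+g^{-1})x}{\sqrt\kappa}$$

are symplectic, and they turn (2.4) into $(a,b)\mapsto(ga,b/g)$.

A Clifford change of basis therefore turns $U(h^*)$ into $M:|y\rangle\mapsto|gy\rangle$, up to a Pauli factor and a phase. The Pauli factor can be conjugated away, because the classical map has no nonzero fixed point. The phase does not affect the theorem.

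In this basis $Z_r$ becomes $\zeta_rX^{a_r}Z^{a_r}$, where $X^a|y\rangle=|y+a\rangle$ and $Z^b|y\rangle=\psi(by)|y\rangle$. Here $a_r$ is the $r$th unit vector divided by $\sqrt\kappa$. The numbers $c_r=a_r^2$ are distinct and nonzero, and $\zeta_r^2=\psi(c_r)=(-1)^{(J^{-1})_{rr}}$. Our choice of $v_r$ gives

$$\sum_rv_r^2\,\psi(c_r)=0.\tag{2.7}$$

Let $\omega$ be the multiplicative character with $\omega(g^p)=e(1/N)$. The eigenvectors of $M^p$ are the normalized characters $\omega^m$, with eigenvalues $e(-m/N)$, and the state $|y=0\rangle$, which we call $\emptyset$. For characters $\alpha,\beta$ and $c\ne0$, define

$$S(\alpha,\beta;c)=q^{-1/2}\sum_{x\ne0,1}\alpha(x)\bar\beta(x+1)\psi(cx).$$

Weil's bound gives $|S|\le2$. The matrix element of $Z_r$ between $\omega^{m+j}$ and $\omega^{m+k}$ is $\sqrt q/N$ times

$$\xi_{r,jk}(m)=\zeta_r\,\omega^{k-j}(a_r)\,S(\omega^{m+k},\omega^{m+j};c_r).\tag{2.8}$$

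Move all factors $M$ in (2.5) to the left. To first order, and in units of the level spacing, the disorder is then the Hermitian matrix $\lambda W(m)$, where

$$W_{jk}(m)=\sum_rz_{r,j-k}\,\xi_{r,jk}(m),\qquad z_{r,d}=\frac{v_r}{\sqrt p}\sum_{l=1}^p\gamma_{rl}\,\omega(g)^{(l-1)d}.\tag{2.9}$$

Since $\omega(g)=e(q/pN)$, for fixed $d,d'$ we have

$$\langle z_{r,d}\,\bar z_{r',d'}\rangle=\delta_{rr'}v_r^2\,\big(\delta_{dd'}+o(1)\big).\tag{2.10}$$

The next statement holds over any finite field of characteristic two. Call $(c,\{\alpha,\beta\})$ the *label* of $S(\chi\alpha,\chi\beta;c)$.

**Proposition 1** (Appendix A). Take at most $n$ factors, each of the form $S(\chi\alpha,\chi\beta;c)$, its conjugate, or $|S(\chi\alpha,\chi\beta;c)|^2-1$. Suppose some label occurs in only one factor. Then for every $u\ne0$, the average over $\chi$ of $\chi(u)$ times the product is $O_n(q^{-1/2})$.

## III. HIGHER ORDER SPECTRAL CORRELATIONS

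### A. Reduction to Exponential Sums

Write the eigenvalues of $U$ as $e(-E_a/N)$, and extend the levels $E_a$ with period $N$. Take $\phi$ and $f$ as in Section II A, with $0\le\phi\le1$, and set $Y(m)=\sum_af(E_a-m)$. For $t/N$ in the unit interval containing the support of $\phi$, Poisson summation gives

$$Z(t):=\phi(t/N)\,\frac{{\rm Tr}\,U^t}{\sqrt N}=\frac1{\sqrt N}\sum_{m\bmod N}Y(m)\,e(-tm/N).\tag{3.1}$$

From now on $m$ is uniform modulo $N$.

For fixed $m$, the entries (2.9) are jointly Gaussian. For two index pairs with the same difference, Proposition 1 shows that $\sum_rv_r^2\xi_{r,jk}\bar\xi_{r,j'k'}\to\delta_{jj'}$ in mean square over $m$. With (2.10), it follows that every fixed block of $W(m)$ converges to a GUE block, in law and with all moments.

**Proposition 2** (Appendix B). The configuration $\{E_a-m\}$ converges in law to the lattice ensemble. The number of its points in a unit interval has bounded fourth moment. For every $\delta>0$ there is a polynomial $P$, independent of $L$, in finitely many entries of $W(m)$ such that
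$$\limsup_L\ \mathbb E_m\langle|Y-P|^2\rangle\le\delta^2 .$$

Expand $P$ in Wick monomials for the GUE covariance. A monomial of degree $n$ is indexed by a tuple $\mathbf e=((j_i,k_i))_{i\le n}$. Put $d_i=j_i-k_i$. Up to an error that vanishes in mean square, the monomial equals

$$\sum_{r_1,\dots,r_n\ {\rm distinct}}\ \prod_iz_{r_i,d_i}\,\xi_{r_i,j_ik_i}(m).$$

This is because the covariances converge, and the Wick-ordered terms with a repeated site have norm $O(L^{-1/2})$.

By Parseval's identity, $Z(t)$ is thus within $\delta+o(1)$, in mean square over $t$ and the disorder, of a fixed finite linear combination $Z_P(t)$ of the variables

$$I_{\mathbf e}(t)=\sum_{r_1,\dots,r_n\ {\rm distinct}}\Big(\prod_iz_{r_i,d_i}\,\zeta_{r_i}\,\omega^{-d_i}(a_{r_i})\Big)\,T_{\mathbf e}(c_{r_1},\dots,c_{r_n};g^{pt}).\tag{3.2}$$

The constant term of $P$ contributes only when $N$ divides $t$, and is dropped. With $(\alpha_i,\beta_i)=(\omega^{k_i},\omega^{j_i})$, the sums in (3.2) are

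$$T_{\mathbf e}(\mathbf c;u)=\sqrt q\;\mathbb E_\chi\,\bar\chi(u)\prod_iS(\chi\alpha_i,\chi\beta_i;c_i).\tag{3.3}$$

By Proposition 1, $T_{\mathbf e}=O(1)$ when the $c_i$ are distinct. As $t$ runs over a period, $u=g^{pt}$ runs over $\mathbb F_q^*$.

Let $\mathbf e,\mathbf e'$ have the same differences $d_i$. Put $\mu(u)=\omega^h(u)$ if $\mathbf e$ is the translate $\mathbf e'+h$, and $\mu=0$ otherwise. Write $\Theta=T_{\mathbf e}\bar T_{\mathbf e'}$. For any splitting $\mathbf c=(\mathbf a,\mathbf b)$ of the parameters into two nonempty blocks, define

$$\Phi_2(\mathbf c,\mathbf c')=\frac1q\sum_u\big(\Theta(\mathbf c;u)-\mu(u)\big)\overline{\big(\Theta(\mathbf c';u)-\mu(u)\big)},$$

$$\Phi_4=\frac1q\sum_uT_{\mathbf e}(\mathbf a,\mathbf b;u)\,\bar T_{\mathbf e}(\mathbf a',\mathbf b;u)\,T_{\mathbf e}(\mathbf a',\mathbf b';u)\,\bar T_{\mathbf e}(\mathbf a,\mathbf b';u).$$

**Proposition 3** (Appendix C). Both $\Phi_2$ and $\Phi_4$ are $O_n(q^{-1/2})$ outside a hypersurface of degree $O_n(1)$ in their $2n$ parameters.

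Choose these parameters independently among the $c_r$, with probabilities $v_r^2\le5/L$. By the Schwartz–Zippel lemma they lie on the hypersurface with probability $O(1/L)$. The terms that occur there are bounded. Hence

$$\text{the weighted averages of }|\Phi_2|\text{ and }|\Phi_4|\text{ are }O(1/L).\tag{3.4}$$

Here and below, weighted sums contain only terms in which each $T$ has distinct parameters.

### B. Second Order

Variables (3.2) of different degrees are orthogonal. For equal degrees, (2.10) expresses $\langle I_{\mathbf e}\bar I_{\mathbf e'}\rangle$, up to $o(1)$, as a sum over the reorderings of $\mathbf e'$ that have the same differences as $\mathbf e$. Each reordering contributes
$$\sum_{\mathbf r}\prod_iv_{r_i}^2\;\Theta(\mathbf c_{\mathbf r};u).$$
By (3.4), this differs from $\mu(u)$ by $o(1)$ in mean square over $u$. Also $\omega^h(u)=e(ht/N)$. Therefore

$$\langle|Z_P(t)|^2\rangle-k_P(t/N)\to0\quad\text{in mean over }t,\tag{3.5}$$

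where $k_P$ is a trigonometric polynomial independent of $L$.

To identify it, note that $k_P(t/N)$ approximates $\langle|Z(t)|^2\rangle$ in mean to within $O(\delta)$. The polynomials $k_P$ thus form a Cauchy family in $L^1$ as $\delta\to0$. For fixed $h$, Proposition 2 and (2.2) give

$$\mathbb E_t\,\langle|Z(t)|^2\rangle\,e(ht/N)=\mathbb E_m\langle Y(m+h)\bar Y(m)\rangle\to\int\phi^2K_\lambda\,e(h\tau)\,d\tau .$$

Fourier coefficients determine the limit, so

$$k_P\to\phi^2K_\lambda\quad\text{in }L^1\text{ as }\delta\to0.\tag{3.6}$$

We next consider $\langle Z_P(t)^2\rangle$, which couples the levels near $m$ to those near $-m$. From (2.8),
$$\overline{\xi_{r,jk}(m)}=\psi(c_r)\,\xi_{r,-j,-k}(-m).$$
So $\langle I_{\mathbf e}I_{\mathbf e'}\rangle$ is computed as above, with $-\mathbf e'$ in place of $\mathbf e'$ and an extra factor $\prod_i\psi(c_{r_i})$. Estimate (3.4) still applies. The main term is now $\mu(u)\big(\sum_rv_r^2\psi(c_r)\big)^n$, which vanishes by (2.7). Thus

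$$\langle Z_P(t)^2\rangle\to0\quad\text{in mean over }t.\tag{3.7}$$

Finally take two independent times $t,t'$. The mean square of $\langle I_{\mathbf e}(t)\bar I_{\mathbf e'}(t')\rangle$, and that of $\langle I_{\mathbf e}(t)I_{\mathbf e'}(t')\rangle$, is at most a constant times

$$\sum_{\mathbf r,\mathbf r'}\prod_iv_{r_i}^2v_{r_i'}^2\;\big|\mathbb E_u\,T_{\mathbf e}(\mathbf c_{\mathbf r};u)\,\bar T_{\mathbf e}(\mathbf c_{\mathbf r'};u)\big|=O(1/L).\tag{3.8}$$

The estimate holds because, by Parseval's identity and Proposition 1, the terms with disjoint $\mathbf r,\mathbf r'$ are $O(q^{-1/2})$.

### C. Fourth Order

Each $I_{\mathbf e}(t)$ is a homogeneous Wiener chaos in the $\gamma_{rl}$. Its fourth cumulants are controlled by the contractions of its coefficient tensor. The squared norm of a contraction is ${\rm Tr}(BB^*)^2$, where $B$ is the tensor read as a matrix between two blocks of indices.

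The dependence on the kick index $l$ is through unit vectors, and the phases in (3.2) act as diagonal unitaries. Neither changes the singular values of $B$. The average of ${\rm Tr}(BB^*)^2$ over $t$ is therefore $q/N$ times a weighted average of $\Phi_4$, and is $O(1/L)$ by (3.4).

The triangle inequality for the Schatten 4-norm extends this to symmetrized tensors, linear combinations, and real and imaginary parts. Hence all nontrivial contractions of each homogeneous component of $Z_P(t)$ tend to zero in mean over $t$.

### D. $k$th Order

We use the fourth moment theorem [17]. It states that a vector of Wiener chaoses of fixed degrees, with bounded covariances, is asymptotically Gaussian if all nontrivial contractions of its components tend to zero.

Fix $\delta$. In each unit interval meeting $[0,\tau_{\max}]$, choose $\phi$ equal to one except within $\delta$ of the ends. Remove the $o(N)$ times and $o(N^2)$ pairs at which the estimates of Sections III B and III C are not small. At the remaining times, $(Z_P(t_1),\dots,Z_P(t_k))$ is asymptotically Gaussian. By (3.5), (3.7) and (3.8), its components are asymptotically independent and circular, with variances $k_P(t_i/N)$.

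By (3.6), Proposition 2 and Markov's inequality, $P$ can be chosen so that, outside a further fraction $O(\delta)$ of the times,
$$\big\langle|Z_P(t)-N^{-1/2}{\rm Tr}\,U^t|^2\big\rangle\le\delta,\qquad|k_P(t/N)-K_\lambda(t/N)|\le\delta .$$
Letting $\delta\to0$ slowly with $L$ proves the theorem. ∎

For part (a) of the corollary, discard the event that one of the $k$ normalized traces exceeds a level tending slowly to infinity, and apply Wick's rule to the limit. For part (b), the cases $k=1$ and $k=2$ give the mean and the vanishing variance of the time average of any bounded continuous test function. Part (c) follows from (2.3) by a diagonal argument. ∎

## IV. CONCLUSION

The Gaussian structure behind the higher order form factors of [1] holds on the Heisenberg scale for the local quantum map (2.5). The proof needs no assumption on action correlations and no smoothing in time. It uses only $Lp$ random numbers for $2^L$ levels.

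The result has definite limits. The fields lie exponentially close to special values, the number of kicks per period grows, and the growth of $\lambda$ permitted in part (c) is not quantified. A vanishing fraction of the times is excluded. Moments above the second are controlled only after a rare event is discarded. The limit is that of a long chain rather than $\hbar\to0$. Disorder of fixed strength, and the kicked rotor studied in [1], are not covered.

## APPENDIX A: INDEPENDENCE OF THE MATRIX ELEMENTS

**1. The sums with two parameters.** Carrying out the average in (3.3) gives

$$T_{\mathbf e}(\mathbf c;u)=q^{(1-n)/2}\sum_{\prod_i x_i/(x_i+1)=u}\ \prod_i\alpha_i(x_i)\bar\beta_i(x_i+1)\psi(c_ix_i),\tag{A1}$$

with $x_i\ne0,1$. Let $n=2$ and $u\ne1$, and put $w=u/(1+u)$ and $A=w^2+w$. The constraint becomes $(x_1+w)(x_2+w)=A$. Hence

$$T_{\mathbf e}(a,b;u)=\frac{\alpha_2(w)\bar\beta_2(w+1)\,\psi((a+b)w)}{\sqrt q}\sum_{z\ne0,w,w+1}f_u(z)\,\psi(az+bA/z),\tag{A2}$$

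$$f_u(z)=(\alpha_1\bar\beta_2)(z+w)\,(\alpha_2\bar\beta_1)(z+w+1)\,(\beta_2\bar\alpha_2)(z).$$

**2. The parameter $c$ is detected by $|S|$.** We claim that for $c\ne c'$,

$$\mathbb E_\chi\big(|S(\chi\alpha,\chi\beta;c)|^2-|S(\chi\alpha,\chi\beta;c')|^2\big)^2\ge2-O(q^{-1/2}).\tag{A3}$$

We have $|S(\alpha,\beta;c)|^2=\psi(c)S(\alpha,\beta;c)S(\beta,\alpha;c)$. By (A2), the corresponding $T$ is $q^{-1/2}k_c(A)$ times a phase, up to $O(q^{-1/2})$. Here $k_c(A)=\sum_{z\ne0}\rho(z)\psi(cz+cA/z)$ and $\rho=\alpha\bar\beta$.

Each $A\ne0$ arises from $1+\psi(A)$ values of $u$, and

$$\sum_{A\ne0}(1+\psi(A))\,k_c(A)\bar k_{c'}(A)=q\!\!\sum_{c/z+c'/z'\in\{0,1\}}\!\!\rho(z/z')\,\psi(cz+c'z')+O(q).$$

The terms with value 0 sum to $q-1$ if $c=c'$, and to a number of modulus one otherwise. The terms with value 1 sum to $O(\sqrt q)$ by Weil's bound, because the phase has simple poles. Parseval's identity now gives (A3).

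**3. Proof of Proposition 1.** We use Katz's theory [13]. It attaches to suitable perverse sheaves on $\mathbb G_m$ a group $G_{\rm geom}$, normal in a group $G_{\rm arith}$. Each character $\chi$ defines a Frobenius class in $G_{\rm arith}$. Except at finitely many bad characters, this class is unitary and its trace is the Mellin transform at $\chi$.

Take the rank one sheaf with trace function $\alpha(x)\bar\beta(x+1)\psi(cx)$, where $x=u/(1+u)$. Shift and twist it to be perverse of weight zero. Its Mellin transform is $-S(\chi\alpha,\chi\beta;c)$. It is tame at $0$ and $\infty$, and its only other singularity is $u=1$, with Swan conductor 1. The associated representation therefore has dimension two.

An irreducible object that is not isomorphic to a nontrivial multiplicative translate of itself stays irreducible under the identity component of $G_{\rm geom}$ [13, Cor. 8.3]. The single singularity thus gives $G_{\rm geom}\supset SL_2$. The bad characters are $\bar\alpha$ and $\bar\beta$. They are exactly the characters at which the two Frobenius eigenvalues have different moduli [13, Thm. 16.1].

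Now take the direct sum of the objects occurring in the product, together with the point mass at $u$. The image of $G_{\rm geom}$ in the product of the groups $PGL_2$ surjects onto each factor. By Goursat's lemma it is a product of diagonal subgroups.

Suppose that two factors are linked by such a diagonal. Automorphisms of $PGL_2$ are inner, and the diagonal is its own normalizer. The two Frobenius classes therefore agree projectively for every $\chi$. At the bad characters this forces the sets $\{\alpha,\beta\}$ to agree. At the other characters it forces the moduli $|S|$ to agree. For large $q$, (A3) then gives $c=c'$.

So a label that occurs only once is linked to no other. Taking commutators, $G_{\rm geom}$ contains a copy of $SL_2$ acting on that factor alone. The factor is the character of the standard, dual or adjoint representation. The whole product is therefore the character of a representation without geometric invariants.

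The corresponding sheaf is pure of weight zero and has no point mass at 1. Its generic rank is $O_n(1)$ [13, Thm. 28.2]. The average of its Mellin transform is its trace at 1, which is $O_n(q^{-1/2})$. The bad characters contribute $O_n(1/q)$. ∎

## APPENDIX B: REMOVAL OF THE DISTANT LEVELS

We prove Proposition 2. Constants may depend on $\lambda$.

The matrix $(v_r\gamma_{rl})$ has bounded norm except with probability $O(N^{-10})$. Since $|Y|=O(N)$, we may fix the disorder in this good event. Then $\sigma_d^2=\sum_r|z_{r,d}|^2$ is bounded, even in $d$, and periodic with period $N$.

**1. A Hermitian problem.** We use a Cayley transform, as in [18]. Up to similarity,

$$e(m/N)\,U=\frac{1-iB}{1+iB}\cdot\frac{1-iA}{1+iA},$$

where the first factor contains the disorder and the second is $e(m/N)M^p$. We have $\|B\|\le L^CN^{-1/2}$.

The numbers $\cot(\pi(E_a-m)/N)$ are the eigenvalues of $(1-iB)(A+B)^{-1}(1+iB)-B$. Singular cases follow by continuity. By the inequalities of Ostrowski and Weyl, the levels $E_a-m$ in a bounded interval match, up to $o(1)$, the eigenvalues of

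$$H=\frac N\pi(A+B)=D+\lambda W+\mathcal R .$$

Here $D_j=(N/\pi)\tan(\pi j/N)$ for $|j|<N/2$. The state $\emptyset$ has the diagonal entry belonging to $j=-m$.

The remainder $\mathcal R$ has three parts:

- the first order couplings to $\emptyset$, with entries $O(L^C)$;
- commutators, which form a combination of non-identity Pauli strings with total coefficient $O(L^C)$;
- a term of norm $O(L^CN^{-1/2})$.

Put $\nu=0.48$, $w_j=|j|+y$ with $y\ge1$, and $\Lambda={\rm diag}(w_j^\nu)$. If $m$ is farther than $\sqrt N$ from 0 modulo $N$, then $\|\Lambda^{-1}\mathcal R\Lambda^{-1}\|=o(1)$.

Indeed, the first part gives $O(L^CN^{1/2-3\nu/2})$. For the second, Weil's bound makes every entry between nontrivial characters $O(L^CN^{-1/2})$. This handles the block $|j|,|k|\le N^{1/4}$, and the weights supply a factor $N^{-\nu/4}$ elsewhere. For all $m$, the same conclusion holds once the rows and columns of $\emptyset$ and of the trivial character are deleted from $\mathcal R$. That deletion has rank at most four.

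**2. A factorization.** We separate the singular second order term, in the spirit of [19]. Order the indices as $0,1,-1,2,\dots$. Write $\lambda W=\Gamma+\Gamma^*$ with $\Gamma$ lower triangular, and put $\Delta=D-iy$. Define

$$F_{jk}=w_j^{\nu-1}\Gamma_{jk}w_k^{-\nu},\qquad Q=\Lambda^{-1}\Gamma^*\Delta^{-1}\Gamma\Lambda^{-1},\qquad\Omega={\rm diag}(w_j/\Delta_j).$$

Then

$$\Lambda^{-1}(H-iy)\Lambda^{-1}=(1+F^*\Omega)\,\Lambda^{-2}\Delta\,(1+\Omega F)-Q+\Lambda^{-1}\mathcal R\Lambda^{-1}.\tag{B1}$$

Both $\Omega$ and $\Lambda^2\Delta^{-1}$ have norm at most $\sqrt2$. If $F$, $Q$ and the last term have norm at most $1/10$, the right side has an inverse of norm at most 4. This inverse is Lipschitz in those three quantities.

Put $\mathcal Z={\rm Tr}(F^*F)^2+{\rm Tr}\,Q^*Q$. In general, the three norm conditions can be met by changes of rank $O(1+\mathcal Z)$. After these changes, the $n$th singular value of the resolvent is $O(n^{-\nu})$. Taking $y=1$, we obtain

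$$\#\{\text{eigenvalues of }H\text{ in }[-s,s]\}\le C_s(1+\mathcal Z).\tag{B2}$$

**3. Moments of $\mathcal Z$.** Consider a product of boundedly many variables of the forms $W_{jk}$, $\bar W_{jk}$ and $|W_{jk}|^2-\sigma_{j-k}^2$. Expand it in the sites $r$ and apply Proposition 1. Its average over $m$ is $O(L^Cq^{-1/2})$ if some unordered pair $\{j,k\}$ occurs in only one factor.

The average is bounded in all cases. For powers of a single entry, only terms in which every site is repeated survive, and Hölder's inequality does the rest.

Up to constants and the stated error, these averages are therefore dominated by the moments of independent centred exponential variables, one for each pair. We may estimate polynomials in that independent model, after replacing their coefficients by absolute values.

Centring the diagonal of $Q$ leaves the sums $\sum_j\sigma_{j-k}^2/\Delta_j$, with $j$ following $k$ in our ordering. These are $O(1)$. The range $|j|\le4w_k$ contributes $O(1)$. In the remaining range, pair $j=k+d$ with $j=k-d$ modulo $N$, and use
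$$\Delta_{k+d}^{-1}+\Delta_{k-d}^{-1}=O(w_k/d^2).$$
The same pairing shows that the part with $|j|>R$ is $O(\min(1,w_k/R))$.

In the independent model, the mean of $\mathcal Z$ is at most a constant times

$$\sum_jw_j^{-2}+\sum_{k,k'}\frac{(w_kw_{k'})^{-2\nu}}{\max(w_k,w_{k'})}+\sum_kw_k^{-4\nu}=O(y^{1-4\nu}).\tag{B3}$$

For polynomials of bounded degree under a log-concave law, all $L^s$ norms with $1\le s<\infty$ are comparable [20]. So the fourth moment is bounded as well.

The absolute coefficients of $\mathcal Z$ sum to $O(N^{2-4\nu}\log^2N)$. The error made in $\mathcal Z^4$ by passing to the independent model is thus $O(L^CN^{0.32-0.5})$. Hence $\mathbb E_m\mathcal Z\le Cy^{1-4\nu}+o(1)$ and $\mathbb E_m\mathcal Z^4=O(1)$. With (B2), this proves the moment bound in Proposition 2.

**4. Truncation.** Let $H_R$ be obtained by dropping $\mathcal R$ and keeping only the block $|j|,|k|\le R$ of $W$. This deletes the rows $|j|>R$ of $\Gamma$. The bounds above also hold for $H_R$.

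The series (B3) converge uniformly in $N$. By dominated convergence, the deleted parts of $F$ and $Q$ tend to zero in probability, as $L\to\infty$ and then $R\to\infty$.

Choose $y$ so large that the norm conditions for (B1) hold with probability close to one. Then $(H-iy)^{-1}-(H_R-iy)^{-1}$ is small in norm. The Cayley transforms of $H$ and $H_R$ are therefore close, and so are their eigenvalues in bounded intervals.

For fixed $R$, we have $D_j\to j$, and the block of $W$ tends to GUE. Section II A now gives convergence to the lattice ensemble.

Finally, the moment bound and translation invariance in $m$ allow us to cut $f$ to compact support with a small mean square error. They also upgrade the truncation estimate from probability to mean square. The truncated statistic is a bounded continuous function of a fixed block of $W$. Polynomials are dense in the Gaussian $L^2$ space, and all moments of the block converge. This gives $P$. ∎

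## APPENDIX C: CORRELATIONS BETWEEN THE SUMS $T$

We prove Proposition 3. Deducing a stratification from a moment estimate is an idea of Xu [21].

**1. A mean square estimate suffices.** By (A1), $\Phi_2$ and $\Phi_4$ are exponential sums with algebraic parameters. They are defined over every finite extension of $\mathbb F_q$, with characters extended by the norm.

Each is a fixed integer combination of trace functions of complexes whose complexity is bounded in terms of $n$. Outside a hypersurface of degree $O_n(1)$, their cohomology sheaves are lisse, with total rank $O_n(1)$ [22, Thms. 6.8, 6.23, Prop. 7.5]. The irreducible constituents are pure of integer weight [23]. Cancel isomorphic constituents that occur with opposite signs.

If a constituent of weight at least zero remains, Deligne's orthogonality relations [23] show that the mean square of $\Phi$ cannot tend to zero along the extension fields. If none remains, all weights are at most $-1$, and $\Phi=O_n(q^{-1/2})$ off the hypersurface.

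It therefore suffices to show that the mean square over all nonzero parameters tends to zero as the field grows. From now on $q$ is the size of the extension field.

**2. The case $n\ge3$.** For a pair of characters $\pi=(\chi,\chi')$, put
$$s_i(\pi;c)=S(\chi\alpha_i,\chi\beta_i;c)\,\bar S(\chi'\alpha_i,\chi'\beta_i;c).$$
Define $s_i'$ in the same way from $\mathbf e'$, and let
$$M_i(\pi,\tilde\pi)=\mathbb E_c\,s_i(\pi;c)\,\bar s_i'(\tilde\pi;c).$$
Call $\eta$ *special* if $\{\alpha_i,\beta_i\}=\{\eta\alpha_i',\eta\beta_i'\}$ for some $i$. There are at most $n$ special characters.

The $M_i$ are bounded, and

$$\mathbb E_{\tilde\pi}|M_i|^2\ll q^{-1},\qquad\mathbb E_{\pi,\tilde\pi}|M_i|^4\ll q^{-2},\qquad\mathbb E_\pi|M_i(\pi,\pi h)|^2\ll q^{-1}.\tag{C1}$$

The first bound is uniform in $\pi$. In the last, neither component of $h=(\eta,\eta')$ is special.

To prove (C1), expand the powers and average over the characters first. In the first and third bounds, $c=c'$ has probability $O(1/q)$. Otherwise Proposition 1 supplies two factors $O(q^{-1/2})$. In the second bound, the probability that each of the four parameters is repeated is $O(q^{-2})$. Otherwise there are four factors $O(q^{-1/2})$.

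*The sum $\Phi_2$.* From (3.3), $\Theta(\mathbf c;u)=(q/N)\sum_\eta\eta(u)C_{\mathbf c}(\eta)$, where
$$C_{\mathbf c}(\eta)=\mathbb E_\chi\prod_iS(\chi\alpha_i,\chi\beta_i;c_i)\,\bar S(\chi\eta\alpha_i',\chi\eta\beta_i';c_i).$$
For distinct $c_i$, Proposition 1 shows that the special terms equal $\mu(u)+O(q^{-1/2})$. They are bounded for all $\mathbf c$.

Put $\mathcal D(h)=\mathbb E_\pi\prod_i|M_i(\pi,\pi h)|$. The remaining terms contribute to $\mathbb E|\Phi_2|^2$ at most a constant times $\sum_h\mathcal D(h)^2$, summed over $h$ with non-special components. By (C1) and Hölder's inequality, $\mathcal D(h)\ll q^{-1}$ for these $h$. Using three factors also gives $\mathbb E_h\mathcal D(h)\ll q^{-3/2}$. The sum is therefore $O(q^2\cdot q^{-1}\cdot q^{-3/2})=o(1)$.

*The sum $\Phi_4$.* Take $\mathbf e'=\mathbf e$. Then

$$\mathbb E|\Phi_4|^2\le q^2\,\mathbb E_{\pi_1\pi_3=\pi_2\pi_4}\prod_{i\in\mathbf a}|M_i(\pi_1,\pi_4)M_i(\pi_3,\pi_2)|\prod_{i\in\mathbf b}|M_i(\pi_1,\pi_2)M_i(\pi_3,\pi_4)| .$$

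One block, say $\mathbf a$, has at least two indices. Apply the Cauchy–Schwarz inequality to separate the factors containing $\pi_1$ from those containing $\pi_3$. Any three of the $\pi$'s are independent. Averaging over $\pi_2$ in the first group gives $O(q^{-1})$, and the remaining average gives $O(q^{-2})$. The second group is treated alike. Thus $\mathbb E|\Phi_4|^2\ll q^{-1}$.

**3. The cases $n\le2$.** Omit $u=1$ from the sums. For distinct parameters this changes $\Phi$ by $O(1/q)$. For $n=1$, (A1) then gives $\Theta=\mu$ exactly, and there is no $\Phi_4$.

Let $n=2$. By (A2) and Weil's bound, $T$ is bounded for all $a,b\ne0$. Twisting $\mathbf e'$ by a common character, we may assume that either $\mathbf e=\mathbf e'$ and $\mu=1$, or $\mu=0$.

Take $u,u'$ with $A\ne A'$. The other pairs form a fraction $O(1/q)$. Put $B_{\mathbf e}(a,b)=T_{\mathbf e}(a,b;u)\bar T_{\mathbf e}(a,b;u')$, for $a,b\ne0$. Expanding the mean squares shows that it suffices to prove

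$$\mathbb E_{a,b}\,\Theta=\mu+o(1),\qquad\mathbb E_{a,b}\,B_{\mathbf e}\bar B_{\mathbf e'}=\mu+o(1),\qquad{\rm Tr}(B_{\mathbf e}B_{\mathbf e}^*)^2=o(q^4).\tag{C2}$$

Let $f'$ be the function in (A2) belonging to $\mathbf e'$. By orthogonality in $a$, the first average is $q^{-1}\sum_zf_u\bar f_u'+o(1)$, up to a phase that equals one when $\mathbf e=\mathbf e'$. If $\mu=0$, then $f_u\bar f'_u$ is a nontrivial character of $(z+w)/(z+w+1)$, and its sum is $O(1)$. This proves the first claim.

Up to diagonal phases, $B_{\mathbf e}$ is the unitary Fourier transform in both indices, restricted to $a,b\ne0$, of

$$\mathcal A(y,y')=\sum_{z+z'=y,\ A/z+A'/z'=y'}f_u(z)\bar f_{u'}(z').$$

Each entry has at most two terms. Call $f$ *singular* if it is ramified at $w$ or $w+1$. Otherwise $f_u(z)=\rho(z)$ for a character $\rho$.

*Second claim.* By Plancherel's identity, we count pairs of points $(z,z')$ with the same image $(y,y')$. Identical points give $q^2\mu+O(q)$. If $z'=\sigma z$, the other point is
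$$\frac{(1+\sigma)z}{A\sigma+A'}\,(A\sigma,\,A').$$
Suppose $f$ is singular; the case of $f'$ is symmetric. The ratios of the other three coordinates to $z$ are nonconstant functions of $\sigma$. For all but $O(1)$ values of $\sigma$, the singularity therefore cannot cancel, and the sum over $z$ is $O(\sqrt q)$. The total is $O(q^{3/2})$.

If neither function is singular, then $\mathbf e=\mathbf e'$ and the summand is $\rho(A'/A\sigma^2)$. Since $\rho$ has odd order, the sum is $O(q)$ unless $\rho=1$. When $\rho=1$ it is $q^2+O(q)$, and it is cancelled by the omitted frequency $a=b=0$. In every other case, the omitted frequencies contribute $O(q)$.

*Third claim, singular $f$.* The trace ${\rm Tr}(\mathcal A\mathcal A^*)^2$ is a sum over $O(q^4)$ cycles of four points $(z_i,z_i')$. The set of cycles is invariant under a common rescaling. On each rescaling orbit, Weil's bound gives $O(\sqrt q)$, unless the ratio of one of the other seven coordinates to $z_1$ lies in a fixed finite set.

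Fixing such a ratio leaves $O(q^3)$ cycles. Indeed, a neighbouring point is determined by either of its coordinates, and two opposite points determine the cycle up to $O(1)$ choices. The trace is therefore $O(q^{7/2})$.

*Third claim, $f=\rho$.* Restoring the omitted values of $z,z'$, and deleting the row and column at zero, changes $\mathcal A$ by $O(\sqrt q)$ in norm. In bases of multiplicative characters, the resulting matrix is diagonal, with entries

$$\sum_\sigma\bar\rho(\sigma)\,\chi\big((1+\sigma)(A+A'/\sigma)\big).$$

These are $O(\sqrt q)$ for $\chi\ne1$. The normalized trivial character has Fourier transform of norm $O(q^{-1/2})$ on the nonzero frequencies, so its term contributes $O(1)$. Hence $\|B_{\mathbf e}\|=O(\sqrt q)$, and the trace is $O(q^3)$.

This proves (C2) and Proposition 3. ∎
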